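\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{Center or Limit Cycle with Time Delay:\\ What the Renormalization Group Can Decide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The renormalization group has been proposed as a probe of nonlinear oscillations: an amplitude flow that vanishes identically should signal a center, and an isolated zero of the flow a limit cycle. For time-delayed systems the center criterion does not follow from the classical argument, because the delay operator is not analytic in the frequency. We prove it for analytic systems of any dimension with commensurate delays and algebraic coefficients. The proof uses the Hermite--Lindemann theorem, and it shows that such a center is isochronous or else survives a change of the delay. We then ask how many orders the probe needs. With $N$ point delays a quadratic oscillator can need $2^{N/3}$ orders. With distributed delays no algorithm distinguishes a center from a stable focus for quadratic oscillators, or a center from a limit cycle for quartic ones.
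\end{abstract}
\maketitle

\section{Introduction}

Periodic orbits near an equilibrium may form a continuous family, as they do around a center, or they may be isolated limit cycles. The problem of recognizing a center goes back to Poincar\'e and Lyapunov \cite{RS}. The renormalization group (RG) method of Chen, Goldenfeld and Oono \cite{CGO} converts the secular terms of a perturbation series into flow equations for an amplitude and a phase,
\begin{equation}
\frac{dA}{d\tau}=f(A),\qquad \frac{d\Theta}{d\tau}=g(A).\label{flow}
\end{equation}
Sarkar, Bhattacharjee, Chakraborty and Banerjee \cite{SBCB} proposed to read the type of motion from $f$. In their rule $f\equiv0$ means a center, an isolated positive zero means a limit cycle, and an isolated zero at $A=0$ means a focus. They tested the rule at low orders on autonomous, forced and delayed oscillators, and left it unproved.

For autonomous ordinary differential equations the rule can be justified by known results. The RG equations are normal forms \cite{DeV,Chiba}, and their structure is understood to all orders \cite{Kun,KM}. The return map of a planar system is analytic, so it is the identity as soon as its Taylor series is. For delayed systems the RG method was developed by Goto \cite{Goto}, and a nonzero term of finite order can be justified by Lyapunov--Schmidt or center manifold reduction \cite{dOH,GL,Stech,FM,BJK}.

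We know of no earlier result that justifies the verdict $f\equiv0$ in the presence of delay. The obstacle is that a delay $r$ multiplies the $n$th harmonic by $q^n$, where $q=e^{-i\Omega r}$, and this is unbounded in $n$ once the frequency $\Omega$ leaves the real axis. For example, the periodic solution of $\dot w=-w+e^{i\Omega t}[1+\ve w(t-r)]$ has the harmonics $\ve^{n-1}q^{n(n-1)/2}/\prod_{k\le n}(1+ik\Omega)$, whose sum diverges for $|q|>1$. The reductions therefore give only smooth functions, and a smooth function can have a zero Taylor series without being zero.

A second question is when the calculation may stop. For planar quadratic vector fields three Lyapunov quantities, that is six orders, are enough \cite{Bautin}. In higher dimension, Korda \cite{Korda} and Shevchenko, Liu and Liu \cite{SLL} have recently shown that stability is undecidable for homogeneous polynomial fields. Those fields have no linear part. Their results do not concern a single pair of imaginary eigenvalues, which is where the probe operates.

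We study both questions for the systems
\begin{align}
\dot x(t)&=\sum_{j=0}^{N}L_j\,x(t-jr)+\ve F[x](t),\qquad x\in\mathbb R^d,\quad r>0,\label{sys}\\
F[x](t)&=\int_0^1P\bigl(\ve;\,x(t-r\ell_0(s)),\dots,x(t-r\ell_N(s))\bigr)\,ds .\label{F}
\end{align}
The $L_j$ are real matrices and the $\ell_j$ are affine functions, nonnegative on $[0,1]$. We speak of \emph{point delays} if $\ell_j\equiv j$, and of \emph{distributed delays} in general. We take $P=\sum_k\ve^kP_k$, where $P_k$ is a real polynomial without constant term, of degree at most $C(k+1)$, whose coefficients have total modulus at most $C^{k+1}$. This includes polynomial perturbations. It also includes any analytic system near an equilibrium, after the scaling $x\to\ve x$. Put
\[
\Delta(\lambda,q)=\lambda I-\sum_jL_jq^j,\qquad D=\det\Delta .
\]
We always assume that the unperturbed system is a linear center:
\begin{itemize}
\item[(H1)] $D(\lambda,e^{-\lambda r})$ has a simple zero at $\lambda=i\omega$, $\omega>0$, and no zero at $in\omega$ for integers $n\ne\pm1$.
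\end{itemize}
Let $q_0=e^{-i\omega r}$. By (H1) some entry $(\adj\Delta)_{ab}$ of the adjugate is nonzero at $(i\omega,q_0)$. With $e_b$ the $b$th unit vector, define
\begin{equation}
v=\frac{(\adj\Delta)e_b}{(\adj\Delta)_{ab}},\qquad h=\frac{D}{(\adj\Delta)_{ab}},\qquad\text{so that}\quad \Delta v=he_b,\quad v_a=1.\label{vh}
\end{equation}

The flow (\ref{flow}) is defined to all orders by Kuniba's argument \cite{Kun}. The naive series has the form $x=Y(t,\omega t)$, where each order of $Y(t,\phi)$ is a polynomial in $t$ and $e^{\pm i\phi}$. By (H1) the only freedom at each order is a multiple of $ve^{i\omega t}$ and its conjugate. Hence, if $z(t)$ is the coefficient of $e^{i\phi}$ in the component $Y_a$, the value $z=z(0)$ determines the series. Translations of $t$ and of $\phi$ separately take solutions to solutions, so uniqueness gives
\[
Y(t+\tau,\phi+\alpha;z)=Y(t,\phi;z(\tau)e^{i\alpha}).
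\]
Thus $z(\tau)$ obeys an autonomous equation that is invariant under rotation. With $z=\frac12Ae^{i\Theta}$ this is Eq.~(\ref{flow}), and
\begin{equation}
x(t)=X\bigl(A(t),\omega t+\Theta(t)\bigr),\qquad X(A,\phi)=Y(0,\phi;A/2).\label{ren}
\end{equation}
Here $f=\sum_{k\ge1}\ve^kf_k$ and $g=\sum_{k\ge1}\ve^kg_k$ are formal series, and $f_k/A$ and $g_k$ are polynomials in $A^2$. A change of convention $A\to A+O(\ve)$ does not affect the first nonzero $f_k$.

Fix $R>0$ and a large bound on $|x|$, and let $\ve\neq0$ be small. An \emph{orbit} will mean a periodic solution within this bound, with frequency near $\omega$ and amplitude $0<A\le R$. Its amplitude is twice the modulus of the first harmonic of $x_a$. The system has a \emph{center} if, for all small $\ve$, there is an orbit of every such amplitude.

Let $K$ be the field generated by the entries of the $L_j$ and the coefficients of $P$. Our arithmetic hypothesis is:
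\begin{itemize}
\item[(H2)] The numbers $\omega$, $r$ and $e^{i\omega r}$ are not all algebraic over $K$.
\end{itemize}
The Hermite--Lindemann theorem states that $e^\alpha$ is transcendental for every algebraic $\alpha\ne0$ \cite{Baker}. So \emph{(H2) holds for every delay $r$ when the coefficients are algebraic}, in particular when they are rational. For any given real coefficients it excludes only countably many $r$.

\begin{theorem}\label{t1}
Assume point delays and (H2). The system has a center if and only if $f\equiv0$. Moreover, every center has one of the following properties.

(i) It is isochronous: $g\equiv0$, and all orbits have frequency exactly $\omega$.

(ii) The numbers $\pm i\omega$ are characteristic roots for every delay, and the system has a center for every delay near $r$. If $L_1=\dots=L_N=0$, it has a center for every delay, including zero.
\end{theorem}

\begin{theorem}\label{t2}
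(a) Let $f_m$ be the first nonzero coefficient of $f$. There are at most as many orbits as zeros of $f_m/A$ in $[0,R]$, counted with multiplicity. Their amplitudes approach these zeros as $\ve\to0$, and each simple zero in $(0,R)$ gives exactly one limit cycle.

(b) Assume point delays and (H2), and let the root $i\omega$ cross the imaginary axis with nonzero speed as $r$ varies. If $m$ is the first order with $(f_m,g_m)\ne(0,0)$, then $f_m\ne0$.
\end{theorem}

\begin{theorem}\label{t3}
There is a computable sequence of oscillators $\ddot x+x=\ve F_\nu[x]$, with $F_\nu$ of the form (\ref{F}), such that each has either an isochronous center or an asymptotically stable focus, and no algorithm decides which. Here $r=2\pi$, the $\ell_j$ have rational coefficients, and $P$ is a rational quadratic form that does not depend on $\nu$. With $P$ of degree four, the same holds for the alternative between a center and exactly one limit cycle with $\frac12\le A\le2$.
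\end{theorem}

Theorems \ref{t1} and \ref{t3} are the main results. Theorem \ref{t2}(a) is of a known type \cite{dOH,GL,Stech} and is included because we need it. The argument has three steps:
\begin{enumerate}
\item We identify the orbits with the zeros of a smooth function whose Taylor series is controlled by $f$ and $g$.
\item We show that a cancellation between that series and the expansion of $e^{-i\Omega r}$ would make $\omega$, $r$ and $e^{i\omega r}$ algebraic over $K$.
\item We use distributed delays to make the harmonics of an oscillator carry out a computation, with a secular term appearing exactly when it halts.
\end{enumerate}

\section{Center}

This section proves Theorem \ref{t1}. Subsection \ref{sA} allows distributed delays and does not use (H2).

\subsection{Orbits as zeros of a smooth function}\label{sA}

Write $x(t)=y(\Omega t)$ with $y$ of period $2\pi$. We treat the phase lag $\sigma=\Omega r$ as a variable independent of $\Omega$, and let $F_\sigma$ be (\ref{F}) with $\sigma$ in place of $r$. As in the Lyapunov--Schmidt method, we solve
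\begin{equation}
\Omega y'(\phi)-\sum_jL_jy(\phi-j\sigma)-\ve F_\sigma[y](\phi)=\frac A2\bigl(He^{i\phi}+H^*e^{-i\phi}\bigr)e_b\label{LS}
\end{equation}
for $y$ and two numbers $H,H^*$, under the condition that the harmonics $\pm1$ of $y_a$ equal $A/2$.

\begin{lemma}\label{l1}
Let $|A|\le R$, let $\ve$ be small, let $\Omega$ be complex and near $\omega$, and let $\sigma$ be real and near $\omega r$. Then (\ref{LS}) has a unique solution in a fixed large ball. The function $H=\sum_k\ve^kH_k(A,\Omega,\sigma)$ is analytic in $(\ve,A,\Omega)$ and is $C^\infty$ in all four variables. With $q=e^{-i\sigma}$,
\[
H_0=h(i\Omega,q),\qquad H_0^*=h(-i\Omega,1/q).
\]
For point delays, each $H_k$ is a polynomial in $A$ whose coefficients are rational functions of $(\Omega,q)$ over $K(i)$, regular at $(\omega,q_0)$. The same statements hold for $H^*$, and $H^*=\overline H$ for real arguments.
\end{lemma}

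\pf Work in the Banach algebra of absolutely convergent Fourier series, with $y/A$ as the unknown. The linear part acts on the harmonic $n\ne\pm1$ by $\Delta(in\Omega,q^n)$. For $n=\pm1$ this matrix is bordered by the column $e_b$ and the row $e_a^T$, and its determinant becomes $\pm(\adj\Delta)_{ab}$.

The inverses of these matrices are uniformly bounded for complex $(\Omega,\sigma)$ near $(\omega,\omega r)$, provided $|n\im\sigma|\le1$. For large $|n|$ this holds because $in\Omega$ dominates the delayed terms. For the remaining $n$ it follows from (H1) and continuity.

For real $\sigma$ the shifts are isometries. The contraction principle then gives existence, uniqueness and analyticity in $(\ve,A,\Omega)$, and uniqueness gives $H^*=\overline H$. Solving order by order gives the stated form of the $H_k$. It also shows, by induction, that order $k$ involves only harmonics with $|n|\le1+Ck$.

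To prove smoothness in $\sigma$, fix $k$ and project the equation onto these harmonics. This does not change $H_k$. For $|\im\sigma|\le1/(1+Ck)$ the projected problem is again a contraction, with constants independent of $k$. Hence $|H_k|\le C'\ve_0^{-k}$ in this strip, for some $C'$ and $\ve_0>0$. For real $\sigma$, Cauchy's inequality gives $|\partial_\sigma^pH_k|\le C'_p(1+k)^p\ve_0^{-k}$. So every differentiated series converges for $|\ve|<\ve_0$. \epf

A bounded periodic solution has a bounded derivative, and so lies in a bounded set of this algebra. Therefore the orbits, up to translation in time, correspond exactly to the real solutions $(A,\Omega)$ of $H(\ve,A,\Omega,r\Omega)=0$ with $0<A\le R$.

Let $\kappa$ be the derivative of $h(\lambda,e^{-\lambda r})$ at $\lambda=i\omega$. It is nonzero by (H1).

\begin{lemma}\label{l2}
Suppose $f=\ve^mf_m+O(\ve^{m+1})$, where $f_m$ may be zero. Then, as formal series,
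\begin{equation}
H\bigl(\ve,A,\omega+g,r(\omega+g)\bigr)=-\kappa\,\ve^m f_m/A+O(\ve^{m+1}).\label{link}
\end{equation}
\end{lemma}

\pf Work modulo $\ve^{m+1}$, take $\Theta(0)=0$, and put $\Omega=\omega+g(A)$. The flow gives $A(t)=A+\ve^mf_mt$ and $\Theta(t)=g(A)t$. By (\ref{ren}),
\[
x(t)=X(A,\Omega t)+\ve^mf_m\re(tve^{i\omega t}).
\]
Let $\mathcal Lx=\dot x-\sum_jL_jx(t-jr)$. By (\ref{vh}) with $q=e^{-\lambda r}$, we have $\mathcal L(ve^{\lambda t})=he_be^{\lambda t}$. Differentiation in $\lambda$ at $i\omega$ gives
\[
\mathcal L\bigl[(tv+v')e^{i\omega t}\bigr]=\kappa e_be^{i\omega t},\qquad v'_a=0 .
\]
It follows that $y=X(A,\phi)-\ve^mf_m\re(v'e^{i\phi})$ solves (\ref{LS}) with $\sigma=r\Omega$ and $AH=-\kappa\ve^mf_m$. The solution of (\ref{LS}) is unique at each order. \epf

At $\ve=0$ and $\sigma=r\Omega$ we have $H/\kappa=i(\Omega-\omega)+O((\Omega-\omega)^2)$. The equation $\im(H/\kappa)=0$ therefore has a unique real solution $\Omega(\ve,A)$ near $\omega$, and this solution is smooth. Let $B(\ve,A)$ be the value of $-\re(H/\kappa)$ there. The orbits are the positive zeros of $B$. By Lemma \ref{l2}, $\Omega(\ve,A)$ agrees with $\omega+g$ through order $m$, and
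\begin{equation}
B(\ve,A)=\ve^m\bigl[f_m(A)/A+\ve\widetilde B(\ve,A)\bigr],\qquad\widetilde B\in C^\infty .\label{B}
\end{equation}

Two parts of Theorem \ref{t1} follow. A center has $B=0$, and hence $f\equiv0$. Conversely, suppose $f\equiv g\equiv0$. By (\ref{link}) the series $H(\ve,A,\omega,r\omega)$ is zero. It converges, because the phase lag is now fixed, so there is an isochronous center.

\subsection{An algebraic lemma}

It remains to treat the case $f\equiv0$, $g\not\equiv0$, with point delays and (H2). Put $\xi=\Omega-\omega$ and $\eta=\sigma-\omega r$, so that $q=q_0e^{-i\eta}$. Lemma \ref{l2} says that, as formal series,
\begin{equation}
H=H^*=0\quad\text{at}\quad(\xi,\eta)=(g,rg).\label{formal}
\end{equation}
Let $\overline K$ be the algebraic closure of $K$ in $\mathbb C$, and let $\mathbb F=\overline K(A)$, with $A$ an indeterminate.

\begin{lemma}\label{l3}
Let $G_1,G_2\in\mathbb F[[\ve,\xi,\eta]]$, and suppose that at $\ve=0$ they generate an ideal of finite codimension in $\mathbb F[[\xi,\eta]]$. If both vanish at $(\xi,\eta)=(g,rg)$ for some nonzero $g\in\ve\,\mathbb C(A)[[\ve]]$, then $r\in\overline K$.
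\end{lemma}

\pf The quotient $\mathbb F[[\ve,\xi,\eta]]/(G_1,G_2)$ is finite-dimensional modulo $\ve$. By Nakayama's lemma for complete rings (Theorem 8.4 of \cite{Mats}), it is a finitely generated $\mathbb F[[\ve]]$-module. The ideal $(G_1,G_2)$ therefore contains a monic polynomial in $\xi$ and a monic polynomial in $\eta$, both with coefficients in $\mathbb F[[\ve]]$.

Let $g=\ve^lg_l+\cdots$ with $g_l\ne0$. Substitute $\xi=g$ in the first polynomial and collect the terms of lowest order in $\ve$. This gives a nontrivial polynomial equation for $g_l$ over $\mathbb F$. The second polynomial gives one for $rg_l$. Hence $r$ is algebraic over $\overline K(A)$. Since $r$ is a constant, it lies in $\overline K$. \epf

\subsection{Oscillations induced by the delay}\label{sC}

Suppose first that $D(i\omega,q)$ is not identically zero in $q$. We claim that $(\omega,q_0)$ is an isolated solution of
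\begin{equation}
D(i\Omega,q)=D(-i\Omega,1/q)=0.\label{DD}
\end{equation}
Otherwise the solutions contain an irreducible algebraic curve through this point. On the curve, $i\Omega$ is an eigenvalue of $\sum L_jq^j$, and $-i\Omega$ is an eigenvalue of $\sum L_jq^{-j}$. The first fact bounds $\Omega$ where $|q|\le1$, and the second bounds it where $|q|\ge1$. A bounded regular function on an irreducible algebraic curve is constant. So the curve is $\Omega=\omega$, contrary to our assumption.

An isolated solution of polynomial equations over $K(i)$ is algebraic over $K$. Thus $\omega,q_0\in\overline K$. By Lemma \ref{l1}, $H$ and $H^*$ then belong to $\mathbb F[[\ve,\xi,\eta]]$. At $\ve=0$ they are the two functions in (\ref{DD}) times units, so they generate an ideal of finite codimension. Lemma \ref{l3} and (\ref{formal}) give $r\in\overline K$, which contradicts (H2). In this case, therefore, $f\equiv0$ forces $g\equiv0$.

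\subsection{Oscillations present at every delay}

Now suppose that $D(i\omega,q)\equiv0$. Then $i\omega$ is an eigenvalue of $L_0$, so $\omega\in\overline K$. Since the root is simple, $H_0$ is $\xi$ times a unit. We can therefore solve $H=0$ for a \emph{complex} frequency, keeping $\sigma$ real:
\[
\Omega=W(\ve,A,\sigma)=\omega+\sum_{k\ge1}\ve^kW_k(A,q).
\]
By Lemma \ref{l1} this series converges uniformly for real $\sigma$ near $\omega r$. Each $W_k$ is a polynomial in $A$ with coefficients in $\overline K(q)$, regular at $q_0$. The equation $H^*=0$ has a solution $W^*$ of the same kind, and $W^*=\overline W$ for real arguments. Put
\[
U=\frac{W-W^*}{2i}=\sum_k\ve^kU_k(A,q).
\]
By (\ref{formal}), both $W$ and $W^*$ equal $\omega+g$ at $\eta=rg$. So $U$ vanishes there.

Suppose that $U\not\equiv0$, and let $U_m$ be its first nonzero coefficient. The lowest order of the identity just obtained is $U_m(A,q_0)=0$. Hence $q_0$ is a zero of a nonzero element of $\overline K(q)$, and $q_0\in\overline K$. Now apply Lemma \ref{l3} to $G_1=H$ and $G_2=\ve^{-m}U$. At $\ve=0$ these are $\xi$ and a power of $\eta$, up to units. We get $r\in\overline K$, again contradicting (H2).

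All the $U_k$ therefore vanish identically. Since the series converges, the function $W$ is real. For any $r'$ near $r$, the equation $\sigma=r'W(\ve,A,\sigma)$ has a real solution near $\omega r'$, because $W=\omega+O(\ve)$ is continuous. This is an orbit of amplitude $A$ for the delay $r'$. So there is a center at $r$ and at all nearby delays.

If $L_1=\dots=L_N=0$, the $U_k$ are Laurent polynomials in $q$ and Lemma \ref{l1} holds for all real $\sigma$. The same conclusion then holds for every $r'\ge0$. This completes the proof of Theorem \ref{t1}.

\subsection{Examples}

Both alternatives occur for nonlinear equations. The complex equation $\dot z=i[1+\ve|z(t-r)|^2]z$ has a non-isochronous center at every delay. For alternative (i), consider
\[
\dot x(t)=-x(t-\pi/2)+\ve\re\bigl\{[x(t)+ix(t-\pi/2)]^5\bigr\}.
\]
Following Kaplan and Yorke \cite{KY}, we compare it with the planar equation $\dot Z=iZ+\ve Z^5$. The variable $Z^{-4}$ obeys a linear equation with period $\pi/2$, so $Z(t+\pi/2)=iZ(t)$ for small $\ve$. Hence $x=\re Z$ solves the delay equation, which thus has an isochronous center.

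The oscillator $\ddot x+x+\ve x(t-r)=0$, considered in \cite{Goto,SBCB}, has $f_1=\frac12A\sin r$ and $g_1=\frac12\cos r$. At $r=\pi$ the first order suggests a center. Theorem \ref{t1} rules one out without further calculation: (i) fails because $g_1\ne0$, and (ii) fails because $f_1\ne0$ at nearby delays. Indeed $f_2=\pi A/4$ there \cite{Goto}. The exact periodic solutions require the retuned delay $\pi/\sqrt{1-\ve}$.

\section{Limit Cycle}

\subsection{Counting the cycles}

By (\ref{B}), $\ve^{-m}B$ tends to the nonzero polynomial $f_m/A$ on $[0,R]$, together with all its derivatives in $A$. Its zeros therefore approach those of $f_m/A$. By Rolle's theorem, at most $p$ of them approach a zero of multiplicity $p$. At a simple interior zero the implicit function theorem gives exactly one. This proves Theorem \ref{t2}(a).

\subsection{The first secular term}

Under the hypotheses of Theorem \ref{t2}(b) the root moves with $r$, so we are in the case of Sec.~\ref{sC}. Hence $\omega,q_0\in\overline K$, and $r\notin\overline K$ by (H2). Write $\kappa=\kappa_0+r\kappa_1$, where $\kappa_0=\partial_\lambda h$ and $\kappa_1=-q\,\partial_qh$ are evaluated at $(i\omega,q_0)$ and lie in $\overline K$. The root has velocity $d\lambda/dr=-i\omega\kappa_1/\kappa$. Its real part is nonzero exactly when $\kappa_0$ and $\kappa_1$ are linearly independent over $\mathbb R$.

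Suppose that $f_m=0$ and $g_m\ne0$, with all lower orders zero. Order $m$ of (\ref{link}) reads
\[
g_m\kappa_0+rg_m\kappa_1=iH_m(A,\omega,\omega r)\in\overline K[A].
\]
This equation and its complex conjugate can be solved for the real polynomials $g_m$ and $rg_m$. Both lie in $\overline K[A]$, so $r\in\overline K$. This contradiction proves Theorem \ref{t2}(b).

The arithmetic hypothesis cannot be dropped here. For $\dot x+\alpha x+\beta x(t-r)=\ve(x-x^3)$ the first-order flow is \cite{Goto}
\[
\frac{f_1}{A}+ig_1=\frac{1-\frac34A^2}{1+\alpha r+i\omega r}.
\]
Its real part vanishes identically when $\alpha r=-1$, which happens when $\tan\omega r=\omega r$. Algebraic values of $\alpha$ and $\beta$ exclude this.

\subsection{Summary of the probe}

For point delays and algebraic coefficients we have obtained the following.
\begin{itemize}
\item If $f\equiv0$ there is a center. Otherwise there are finitely many orbits, located by the first nonzero order of $f$.
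\item At a transversal, delay-induced Hopf point, the first secular term already rules out a center.
\end{itemize}

\section{Distributed delays}

We now prove Theorem \ref{t3}. The state of a computation will be stored in the number $n$ of an odd harmonic $e^{int}$.

\subsection{An iteration on odd integers}

A register machine has finitely many states and finitely many registers, each holding a nonnegative integer. One kind of instruction adds $1$ to a register and moves to a given state. The other kind subtracts $1$ from a register if it is positive, and moves to one of two states according to whether it was. There is a fixed machine for which no algorithm decides, given $\nu$, whether it halts from the register contents $(\nu,0,\dots,0)$ \cite{Minsky}. We may assume that it empties its registers before halting. By duplicating states we may also assume that every step changes the state.

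We use the prime encoding of Minsky and Conway \cite{Minsky,Conway}. Assign distinct odd primes to the registers and the states, and let $M$ be their product. A configuration is encoded by the prime of its state times $\prod_ip_i^{k_i}$, where $p_i$ is the prime of register $i$ and $k_i$ is its content.

For a code $n$, the number $\delta=\gcd(n,M)$ specifies the state and the nonempty registers. One step of the machine therefore has the form
\begin{equation}
T(n)=\frac{u_\delta}{\delta}\,n,\qquad\delta=\gcd(n,M),\label{T}
\end{equation}
with an odd positive integer $u_\delta\ne\delta$. We add two rules. For $\delta=1$, let $u_1$ be the code of the initial configuration. For $\delta=p_*$, the prime of the halting state, let $u_{p_*}=1$. Only $u_1$ depends on $\nu$. Let $\mathcal D$ be the finite set of $\delta$ for which a rule has been given. We use (\ref{T}) for all odd $n$, of either sign, with $\gcd(n,M)\in\mathcal D$.

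The sequence $n_0=1$, $n_{i+1}=T(n_i)$ returns to $1$ if and only if the machine halts. In that case the last value before the return is $p_*$.

\subsection{The oscillator}

Let $x=\sum\hat x_ne^{int}$. The delay operator
\[
\Pi_px(t)=\frac1p\sum_{l=0}^{p-1}x(t-2\pi l/p)
\]
keeps the harmonics divisible by $p$ and removes the others. Taking products over primes, put
\[
S_\delta=\prod_{p\mid\delta}\Pi_p\prod_{p\mid 2M/\delta}(1-\Pi_p).
\]
This operator keeps exactly the odd harmonics $n$ with $\gcd(n,M)=\delta$. For $\delta\in\mathcal D$ define
\begin{equation}
Q_\delta[x](t)=\int_0^1(S_\delta x)\bigl(t-2\pi[u_\delta(1-s)+\delta s]\bigr)\;x(t-2\pi\delta s)\,ds .\label{Q}
\end{equation}
A harmonic $j$ of the first factor and a harmonic $k$ of the second acquire the weight $\int_0^1e^{-2\pi i[(j+k)\delta-ju_\delta]s}ds$. The weight is $1$ if $j+k=T(j)$ and $0$ otherwise. Thus
\begin{equation}
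Q_\delta[x]=\sum_{j\ \mathrm{odd},\ \gcd(j,M)=\delta}\hat x_j\,\hat x_{T(j)-j}\,e^{iT(j)t}.\label{gate}
\end{equation}
Each step needs the nonzero even harmonic $T(j)-j$. These harmonics are supplied by
\[
Q_0[x](t)=\tfrac12\bigl[x(t)^2+x(t-\pi)^2\bigr]-\int_0^1x(t-2\pi s)^2\,ds,
\]
which consists of the nonzero even harmonics of $x^2$. Our oscillator is
\begin{equation}
\ddot x+x=-\ve\Bigl\{Q_0[x](t)+\sum_{\delta\in\mathcal D,\ \delta\ne p_*}Q_\delta[x](t)+c\,Q_{p_*}[x](t-\pi/2)\Bigr\}.\label{osc}
\end{equation}
We take $c=-1$ for the quadratic version and $c=1-x^2-\dot x^2$ for the quartic one. Written for the pair $(x,\dot x)$, Eq.~(\ref{osc}) has the form (\ref{sys}) and satisfies (H1) with $\omega=1$. Its coefficients are rational, and $\nu$ enters only through the lags in $Q_1$.

\subsection{The RG flow}

First omit the term containing $c$. Set $\hat x_{\pm1}=A/2$ and $\hat x_0=0$, and define the other harmonics order by order through
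\begin{equation}
(n^2-1)\hat x_n=
\begin{cases}
\ve\displaystyle\sum_{j}\hat x_j\hat x_{n-j},& n\ne0\text{ even},\\[3mm]
\ve\displaystyle\sum_{T(j)=n,\ \gcd(j,M)\ne p_*}\hat x_j\hat x_{n-j},& n\ne\pm1\text{ odd}.
\end{cases}\label{rec}
\end{equation}
Induction on the order gives three facts:
\begin{itemize}
\item $\hat x_{-n}=\hat x_n$.
\item The coefficient of $\ve^k$ in $\hat x_n$ is a nonnegative multiple of $A^{k+1}$, and it vanishes for $|n|>k+1$.
\item The only odd harmonics that occur are the $\pm n_i$.
\end{itemize}
Among these harmonics, only the omitted rule can produce $\pm1$. No term produces the harmonic $0$. Hence (\ref{rec}) is the naive series of the shortened equation, and it contains no secular term.

\emph{Suppose the machine does not halt.} Then no $n_i$ has $\gcd(n_i,M)=p_*$, so $Q_{p_*}$ vanishes on this series. The series therefore solves the full equation (\ref{osc}), and $f\equiv g\equiv0$. By Sec.~\ref{sA} there is an isochronous center.

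\emph{Suppose the machine halts.} Let $n_0,\dots,n_l=p_*$ be the values before the first return $n_{l+1}=1$. They are distinct. Let $\mu(n)$ be the lowest power of $A$ in $\hat x_n$. All contributions in (\ref{rec}) are nonnegative, so none cancel.

For even $n\ne0$ we have $\mu(n)\ge|n|$ by the second fact above. The decompositions $2=1+1$ and $n=(n-2)+2$ show that equality holds. The harmonic $n_{i+1}$ is fed only by $j=n_i$, so
\[
\mu(n_{i+1})=\mu(n_i)+|n_{i+1}-n_i|\qquad(0\le i<l).
\]
Define the even number
\begin{equation}
V=\sum_{i=0}^{l}|n_{i+1}-n_i| .\label{V}
\end{equation}
Then $\mu(p_*)+\mu(p_*-1)=V+1$. By (\ref{gate}), for some $\gamma>0$,
\[
Q_{p_*}[x]=2\hat x_{p_*}\hat x_{p_*-1}\cos t=2\gamma\,\ve^{V-1}A^{V+1}\cos t+O(\ve^V).
\]
The omitted term thus first acts at order $\ve^V$, as the force $-2c_0\gamma A^{V+1}\sin t$. Here $c_0=-1$ in the quadratic version and $c_0=1-A^2$ in the quartic one. This force produces the secular term $c_0\gamma A^{V+1}t\cos t$, so
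\begin{equation}
\frac{dA}{d\tau}=c_0\,\gamma\,\ve^VA^{V+1}+O(\ve^{V+1}).\label{result}
\end{equation}
In the quartic version, Theorem \ref{t2}(a) now gives exactly one limit cycle with $\frac12\le A\le2$.

\subsection{Stability of the focus}

In the quadratic version a rescaling of $x$ removes $\ve$, so we may study the origin of the equation with $\ve=1$. Its only characteristic roots are $\pm i$. There is a two-dimensional center manifold of any prescribed finite smoothness, and the origin is asymptotically stable if it is so on this manifold \cite{HVL,DGVW}. In normal coordinates the reduced equation is
\[
\dot\zeta=\zeta\Bigl(i+\sum_{j=1}^{V/2}b_j|\zeta|^{2j}\Bigr)+O(|\zeta|^{V+2}),\qquad x=2\re\zeta+O(|\zeta|^2).
\]
Take $\zeta(0)$ proportional to $\ve$ and expand $x/\ve$ through order $\ve^V$. The result is a naive series, whose amplitude satisfies $\ve A=2|\zeta|\,(1+O(|\zeta|^2))$ with a correction depending only on $|\zeta|$. Comparison with (\ref{result}) gives $\re b_j=0$ for $j<V/2$ and $\re b_{V/2}<0$. So the origin is an asymptotically stable focus when the machine halts.

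In both versions, an algorithm that recognized the centers would decide the halting problem. This proves Theorem \ref{t3}. Since $V$ exceeds the running time of the machine, the first nonzero order of $f$ has no computable bound in terms of $\nu$.

\section{Advantage of point delays}

With constant lags the situation is different. Consider $\ddot x+x=\ve F$, where $F$ is a polynomial of degree at most $p$ in the values of $x$ and $\dot x$ at $N$ constant lags $r_j\ge0$. Every coefficient of every $f_k$ is a polynomial in the coefficients of $F$ and in $r_j$, $\cos r_j$ and $\sin r_j$. As in the classical center problem \cite{RS}, Hilbert's basis theorem gives a least number $m(N,p)$ such that
\[
f_1=\dots=f_{m(N,p)}=0\quad\text{implies}\quad f\equiv0 .
\]
This number does not depend on the coefficients or on the lags. Under the hypotheses of Theorem \ref{t1}, that many orders therefore decide whether there is a center.

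The number is at least exponential:
\begin{equation}
m(N,2)\ge2^{N/3}\qquad\text{for }N=3,9,27,\dots\label{exp}
\end{equation}
To see this, let
\[
E_nx(t)=\frac1N\sum_{l=0}^{N-1}e^{2\pi inl/N}x(t-2\pi l/N),
\]
which keeps the harmonics congruent to $n$ modulo $N$. Put $J=N/3-1$. Since $2$ is a primitive root modulo $N$, the numbers $0,\pm1,\pm2,\pm4,\dots,\pm2^J$ are distinct modulo $N$. Consider
\[
\ddot x+x=\ve\Bigl\{-2\re\sum_{j=0}^{J-1}(E_{2^j}x)^2+|E_{2^J}x|^2-\dot x\,E_0x\Bigr\}.
\]
Without the last term there is an exact solution containing only these harmonics, with
\[
\hat x_1=A/2,\qquad(4^{j+1}-1)\hat x_{2^{j+1}}=\ve\hat x_{2^j}^2,\qquad\hat x_0=\ve\hat x_{2^J}^2 .
\]
To leading order, the last term is a linear damping with coefficient $\ve\hat x_0$. This coefficient is a positive multiple of $(\ve A)^{2^{J+1}}$. So $f$ first differs from zero at order $2^{J+1}=2^{N/3}$, which proves (\ref{exp}).

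\section{Conclusions}

The RG center criterion proposed in \cite{SBCB} is a theorem for analytic systems with commensurate delays and algebraic coefficients. The delay also makes centers rigid: a center that depends on a particular value of the delay must be isochronous. For polynomial oscillators in this class finitely many orders decide the question, although their number grows at least exponentially with the number of delays. For distributed delays the center problem is undecidable, already for one oscillator with a quadratic nonlinearity. The lack of a stopping rule is then a limit on every method, including the RG.

Two questions remain open. We do not know whether $f\equiv0$ with $g\not\equiv0$ implies a center when (H2) fails, or when the delays are incommensurate or distributed. Nor do we know whether the center problem is decidable for point delays, since the basis theorem gives no way to compute $m(N,p)$. In particular, our results leave the decidability of the classical planar problem unsettled.

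\end{document}
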